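# Small regular and nearly regular subgraphs of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Faudree, Rousseau and Schelp asked how small a subgraph of minimum degree $s$ can be found in every $n$-vertex graph of average degree $d$. We show that the answer is $1+nd^{-s/(s-2)}$, up to a polylogarithmic factor, for every $s\ge3$. This was known only for even $s$. When $d$ is at least polylogarithmic, every degree in our subgraph is divisible by $s$, and almost all degrees equal $s$. We also prove that average degree $n^{1-2/s+\varepsilon}$ forces an exactly $s$-regular subgraph of bounded order. These results settle two conjectures of Janzer, Sudakov and Tomon.

## 1. Introduction

For $d\ge 2s$, let $u(n,d,s)$ be the least $u$ such that every $n$-vertex graph of average degree at least $d$ has a subgraph of minimum degree at least $s$ on at most $u$ vertices. Erdős, Faudree, Rousseau and Schelp [4] asked for estimates of $u(n,d,s)$ in 1991. The case $s=2$ is the girth problem. For $s\ge3$, the best previous results are as follows.

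* Random graphs give $u(n,d,s)=\Omega_s(nd^{-s/(s-2)})$. Janzer, Sudakov and Tomon [9] matched this bound, up to logarithms, for subgraphs of *average* degree $s$. They conjectured the same for minimum degree.
* Hunter, Janzer, Janzer and Sudakov [6] proved that conjecture for even $s$, and named odd $s$ as the main remaining problem. For odd $s$, their theorem applied to $s+1$ gives $nd^{-(s+1)/(s-1)}$ up to logarithms. For $s=3$ this is $n/d^2$ rather than $n/d^3$.
* Quantifying a problem of Jiang and Newman [10], Conjecture 3.2 of [9] states that average degree $n^{1-2/s+\varepsilon}$ forces an *$s$-regular* subgraph of bounded order. Janzer [7, 8] proved this for even $s$ and for $s=3$. For odd $s\ge5$, only minimum degree $s$ was known [6].

We prove both conjectures. Logarithms are to base 2.

**Theorem 1.** For every integer $s\ge3$ and every $A>0$ there is $C$ such that the following holds. Every graph with $n\ge4$ vertices and average degree at least $d\ge(\log n)^C$ has a nonempty subgraph on at most
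$$\big(1+nd^{-s/(s-2)}\big)(\log n)^C$$
vertices in which every degree is a positive multiple of $s$, and all but a $(\log n)^{-A}$ fraction of the degrees equal $s$.

The divisibility and near-regularity are new for even $s$ as well. When $d<(\log n)^C$, the displayed bound exceeds $n$ after tripling $C$. Hence:

**Corollary 2.** For every $s\ge3$ and $2s\le d\le n-1$,
$$\Omega_s\big(nd^{-s/(s-2)}\big)\le u(n,d,s)\le\big(1+nd^{-s/(s-2)}\big)(\log n)^{O_s(1)}.$$

**Theorem 3.** For every $s\ge3$ and $\varepsilon>0$ there is $T$ such that, for large $n$, every $n$-vertex graph of average degree at least $n^{1-2/s+\varepsilon}$ has an $s$-regular subgraph on at most $T$ vertices.

The exponent $1-2/s$ is best possible [9].

**Methods.** For Theorem 1 we build a random homomorphism from a long, almost $s$-regular graph by gluing conditionally independent copies, as in entropy proofs of Sidorenko-type inequalities [11]. Following [6], we glue along large unordered sets. Two new ingredients control collisions. Adding a few random *decoys* lets us analyse one vertex at a time. An expansion lemma then handles the half-integer density that arises for odd $s$.

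For Theorem 3 we use a counting dichotomy from [6], which produces one of two long strips. The new step is to close their ends using branching trees.

We use two known results.

**(R)** [3] There is an absolute constant $c$ such that, for $r\le n/2$, every $n$-vertex graph of average degree at least $cr\log(n/r)$ has an $r$-regular subgraph.

**(S)** [5], building on [2]. Suppose a random subset $F$ of a finite ground set has size at most $\ell$ and satisfies $\mathbb P(S\subseteq F)\le q^{|S|}$ for all $S$. Then a random subset of density $cq\log\ell$ contains a set in the support of $F$, with probability $1-o(1)$ as $\ell\to\infty$. Again $c$ is absolute.

## 2. Pointwise conditional probabilities

For random variables $x,W$ with finitely many values, $p(x\mid W)$ denotes the conditional probability of the sampled value of $x$ given the sampled value of $W$. It is itself a random variable. Put
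$$J(x;y\mid W)=\frac{p(x\mid y,W)}{p(x\mid W)}=\frac{p(y\mid x,W)}{p(y\mid W)}.$$

Fix a large integer $\Lambda$. An event is *likely* if it has probability $1-O(1/\Lambda)$. We write $X\lesssim Y$ if it is likely that $X\le\Lambda^{O(1)}Y$. In Sections 2 and 3, implied constants depend only on $s$. Any bounded number of such inequalities may be combined.

**Lemma 4.**

(a) If $x$ takes at most $n$ values, then $p(x\mid W)\gtrsim1/n$.

(b) $p(x\mid W)\lesssim p(x\mid W,W')$.

(c) If $W_1,\dots,W_r$ are conditionally independent given $(x,L)$, then
$$\frac{p(x\mid W_1,\dots,W_r,L)}{p(x\mid L)}\lesssim\prod_{i=1}^r\frac{p(x\mid W_i,L)}{p(x\mid L)}.$$

(d) Let $X$ be the multiset consisting of $x$ and $t$ *decoys*. The decoys are independent samples from the law of $x$, and are independent of $(x,y)$. Then
$$p(y\mid X)\lesssim p(y)\big(1+J(x;y)/t\big).$$

*Proof.* Each part follows from Markov's inequality. In (a), $\mathbb E[1/p(x\mid W)]\le n$. In (b), the ratio of the left side to the right has mean at most 1. In (c), that ratio equals $\prod_i p(W_i\mid L)/p(W_1,\dots,W_r\mid L)$, which has mean at most 1. In (d), Bayes' rule gives
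$$\frac{p(y\mid X)}{p(y)}=\frac1{t+1}\sum_{x'\in X}J(x';y).$$
Here $J$ is the function defined by the law of $(x,y)$, and each decoy term $J(x';y)$ has mean 1. ∎

## 3. Nearly regular subgraphs

Fix $s\ge3$ and put $k=\lfloor s/2\rfloor$. A nonempty graph is *$\mu$-near-regular* if its maximum degree is at most $s$ and at most a $\mu$ fraction of its vertices have degree less than $s$.

**Proposition 5.** There is $C_0=C_0(s)$ with the following property. Let $G$ be $d$-regular on $n$ vertices, let $\Lambda\ge\max(\log n,C_0)$, and suppose $d\ge\Lambda^{C_0}$. Then $G$ has a $\Lambda^{-1/2}$-near-regular subgraph on at most $\Lambda^{C_0}(1+nd^{-s/(s-2)})$ vertices.

The proof occupies this section. Let $\kappa=\Lambda^{C_1}$, where $C_1$ is sufficiently large compared with all the implied constants below. None of those constants depends on $C_1$. Take $C_0\ge sC_1+2$ large, and put
$$t=\big\lceil\kappa^2nd^{-s/(s-2)}\big\rceil,\qquad \sigma=\sqrt{n/(dt)}.$$
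Since $d\ge\kappa^{s-2}$, we have $t\le2n/d$. Thus
$$\sigma^2\ge\tfrac12,\qquad d\ge(\kappa\sigma)^{s-2},\qquad \frac{\sigma^s}{n}\le\frac1{\kappa t}.\tag{1}$$
It suffices to derive a contradiction from the following assumption.

> $(*)$ $G$ has no $\Lambda^{-1/2}$-near-regular subgraph on at most $2\kappa t$ vertices.

A *pattern* is a graph whose vertices, called *sites*, carry values in $V(G)$, with adjacent sites having adjacent values.

**Deletion principle.** Suppose a random $O(1/\Lambda)$-near-regular pattern with at most $\Lambda^5t$ sites is built in rounds. Call a site *repeated* if its value equals that of another site from the same or an earlier round. Suppose that all but an $O(1/\Lambda)$ fraction of the sites are each likely not to be repeated. Then $(*)$ fails: in some outcome only an $O(1/\Lambda)$ fraction of the sites are repeated, and deleting them leaves an $O(1/\Lambda)$-near-regular subgraph of $G$.

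Call a random vertex $z$ *fresh given $W$* if it is likely that $p(z\mid W)\le\Lambda^{-6}/t$. In that case $z$ is likely to avoid any random set of at most $\Lambda^5t$ vertices that is conditionally independent of $z$ given $W$. By (1), the bound $p(z\mid W)\lesssim\sigma^s/n$ implies freshness.

### 3.1 Expansion

In the next three lemmas, $(x,y)$ is a random ordered edge of $G$ with an arbitrary law, and $W$ is any random variable.

**Lemma 6.** The probability that
$$p(x\mid y,W)\le\Lambda^{-4},\qquad p(y\mid x,W)\le\Lambda^{-4},\qquad p(x\mid W)>1/(\kappa t)$$
all hold is at most $1/\Lambda$.

*Proof.* Condition on $W$. View the pairs satisfying these inequalities as a bipartite graph between two copies of $V(G)$. Repeatedly delete vertices of degree less than $\Lambda^2$. Deleting $x$ removes probability mass at most $\Lambda^{-2}p(x)$, and similarly for $y$. The total mass removed is therefore at most $2\Lambda^{-2}$.

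If the lemma fails, a graph of minimum degree at least $\Lambda^2$ remains. Its sides $X,Y$ satisfy $|X|\le\kappa t$. If $|Y|>|X|$, keep only $|X|$ vertices of $Y$. We obtain a subgraph of $G$ with at most $2\kappa t$ vertices and average degree at least $\Lambda^2/2$. By (R) it has an $s$-regular subgraph, contradicting $(*)$. ∎

**Lemma 7.** There is $B=B(s)$ such that, writing $J=J(x;y\mid W)$, the probability that
$$p(x\mid y,W),\qquad p(y\mid x,W),\qquad p(y\mid x,W)\,(J/t)^{s-2}$$
are all at most $\Lambda^{-B}$ is at most $1/\Lambda$.

*Proof.* Implied constants in this proof do not depend on $B$. Suppose the statement fails. Fix a value of $W$ for which the event has conditional probability greater than $1/\Lambda$, and then condition on the event.

The second conditioning increases joint probabilities by a factor of at most $\Lambda$. By Markov's inequality under the new law, it is likely that each marginal probability decreases by a factor of at most $\Lambda$. So, for the new law of $(x,y)$, all three quantities are $\lesssim\Lambda^{-B}$. We use this law from now on.

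By Lemma 6 with $x,y$ interchanged, it is likely that $p(y)\le1/(\kappa t)$. Together with the bound on the third quantity, this gives
$$p(y)\big(1+J(x;y)/t\big)^{s-1}\lesssim\Lambda^{-B}/t.\tag{2}$$

A *star* consists of $y$ and conditionally independent copies $x_1,\dots,x_s$ of $x$ given $y$. A *block* consists of $\Lambda t$ independent stars and, for each $j\in[s]$, a set of $t$ isolated decoys with the law of $x$. Let $\mathbf X_j$ be the multiset of values of the $j$th leaves and the $j$th set of decoys. The sequence $\mathbf X_1,\dots,\mathbf X_s$ is exchangeable.

Generate $\Lambda$ blocks in turn. Sample each new block conditionally on its $(\mathbf X_1,\dots,\mathbf X_{s-1})$ being equal to the previous block's $(\mathbf X_2,\dots,\mathbf X_s)$, and identify the corresponding sites by value-preserving bijections. Every block has the original law. It is independent of the past given its first $s-1$ multisets.

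Every centre has degree $s$. Every other site has degree at most $s$, with equality unless it is near an end or is a decoy in one of its blocks. The pattern is therefore $O(1/\Lambda)$-near-regular.

Consider one star of a block. Let $X_j$ be the multiset consisting of its leaf $x_j$ and the $j$th set of decoys. Let $D$ consist of $X_1,\dots,X_{s-1}$, the other stars, and the last set of decoys. Lemma 4(c,d) and (2) give
$$p(y\mid D)\lesssim p(y)\prod_{j<s}\big(1+J(x_j;y)/t\big)\lesssim\Lambda^{-B}/t.$$
For large $B$, therefore, $y$ is fresh given $D$.

It is also likely that $p(x_s\mid y,D)=p(x_s\mid y)\le\Lambda^{-4}$. By Lemma 6, it is likely that either $p(x_s\mid D)\le1/(\kappa t)$ or $p(y\mid x_s,D)>\Lambda^{-4}$. In the second case $p(x_s\mid D)\le\Lambda^4p(y\mid D)$. Thus $x_s$ is fresh given $D$ too.

Given $D$, the set of values of all other sites created so far is independent of $(y,x_s)$. Moreover $y\ne x_s$. The deletion principle contradicts $(*)$. ∎

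**Lemma 8.** Let $\lambda$ be a random variable with $1\lesssim\lambda\lesssim d/\kappa$. If $p(x\mid W)\lesssim\sigma^{s-1}/n$ and $p(y\mid x,W)\lesssim\lambda/d$, then
$$p(y\mid W)\lesssim\lambda^2\sigma/n.$$

*Proof.* It is likely that $p(y\mid x,W)\le\Lambda^{-B}$. So it is likely that the first or third quantity in Lemma 7 exceeds $\Lambda^{-B}$. In the former case, $J\gtrsim n/\sigma^{s-1}\ge t\sigma$. In the latter, $(J/t)^{s-2}\gtrsim d/\lambda\ge\sigma^{s-2}/\lambda$. In both cases $J\gtrsim t\sigma/\lambda$. Hence
$$p(y\mid W)=\frac{p(y\mid x,W)}{J}\lesssim\frac{\lambda^2}{dt\sigma}=\frac{\lambda^2\sigma}{n}.\qquad∎$$

The next lemma is the key estimate for odd $s$. It allows side information $L$, whose cost is offset by the factor $\lambda^{1-k}$.

**Lemma 9.** Let $s=2k+1\ge5$. Let $v$ be a random vertex and let $W,L$ be random variables. Put $\lambda=np(v\mid L)$, and suppose
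$$p(v\mid W,L)\lesssim\lambda^{1-k}\sigma^{2k}/n.\tag{3}$$
Given $(v,W,L)$, let $u$ be a uniform neighbour of $v$. Let $(v_i,W_i)_{i\in[s]}$ be conditionally independent copies of $(v,W)$ given $(u,L)$. Then each of $u,v_1,\dots,v_s$ is fresh given $(W_1,\dots,W_s,L)$, and these vertices are likely to be distinct.

*Proof.* Take $(v_1,W_1)=(v,W)$. Lemma 4(a,b) and (3) give $1\lesssim\lambda\lesssim\sigma^2$. In particular, $\lambda\lesssim d/\kappa$ by (1).

Lemma 8, with its parameter equal to 1, gives $p(u\mid W,L)\lesssim\sigma/n$. Put $W'=(W_2,\dots,W_s)$. By Lemma 4(a,c),
$$p(u\mid W_1,W',L)\lesssim\sigma^s/n,\qquad p(u\mid W',L)\lesssim\sigma^{s-1}/n.$$
The first bound shows that $u$ is fresh. Next,
$$p(v\mid u,W',L)=p(v\mid u,L)=\frac{p(v\mid L)}{d\,p(u\mid L)}\lesssim\frac\lambda d.$$
As $\lambda/d\lesssim1/\kappa$, the $v_i$ are likely to be distinct. None equals its neighbour $u$.

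Lemma 8, applied to the edge $(u,v)$, now gives $p(v\mid W',L)\lesssim\lambda^2\sigma/n$. Finally, $W_1$ and $W'$ are conditionally independent given $(v,L)$. By Lemma 4(c),
$$p(v\mid W_1,W',L)\lesssim\frac{p(v\mid W_1,L)\,p(v\mid W',L)}{p(v\mid L)}\lesssim\lambda^{2-k}\frac{\sigma^s}n\lesssim\frac{\sigma^s}n,$$
because $k\ge2$. The other $v_i$ are symmetric. ∎

### 3.2 Gadgets

A *gadget* is a random pattern on a fixed set of $O(\Lambda^3t)$ sites. The sites are divided into two sides, and some are designated *ports*. The *state* of a side is the multiset of its port values. We require two properties.

**(G1)** A port has at most $k$ neighbours on the other side and at most $s-2k$ on its own side. A non-port has no neighbours on the other side and at most $s$ on its own. These bounds are attained at all but an $O(1/\Lambda)$ fraction of the sites.

**(G2)** For all but an $O(1/\Lambda)$ fraction of the sites, the value $z$ of the site is likely to differ from all other values on its side. Moreover, $z$ is fresh given some function $W$ of the gadget that determines the state of the other side.

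**Lemma 10.** The existence of a gadget contradicts $(*)$.

*Proof.* Start with one gadget. Take a conditionally independent copy given the state of its second side, and identify the ports on that side by a value-preserving bijection. Discard the new copy's non-ports and internal edges on the shared side. Repeat using the newly created side, and continue until there are $\Lambda$ gadgets.

By (G1), the resulting pattern is $O(1/\Lambda)$-near-regular. Each gadget has the original law and is independent of the past given the shared state. By (G2), the deletion principle applies. ∎

We now construct a gadget for each $s$. A *random copy* of a tree means a uniformly random homomorphism from it to $G$. For a uniformly random edge we have $J=n/d=t\sigma^2$, so the factor $1+J/t$ in Lemma 4(d) is $O(\sigma^2)$.

**The case $s=3$.** Take $\Lambda^2t$ independent random copies of a path $z_0z_1\cdots z_{4\Lambda-1}$. Put $z_i$ on the first side if $i\equiv0,1\pmod4$, and on the second side otherwise. For each proper initial segment and each proper final segment of the path, add $t$ independent random copies as decoys, with the same assignment of sides. All sites are ports. Property (G1) holds.

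Consider an edge $z_iz_{i+1}$ of a full path that lies within one side and is not an end edge. Let $W_1$ be the multiset consisting of the segment before $z_i$ and its $t$ decoys. Define $W_2$ in the same way for the segment after $z_{i+1}$. Lemma 4(d) gives
$$p(z_i\mid W_1)\lesssim\sigma^2/n,\qquad p(z_{i+1}\mid W_2)\lesssim\sigma^2/n.$$
Lemma 8 then gives $p(z_i\mid W_2)\lesssim\sigma/n$. By Lemma 4(c), $p(z_i\mid W_1,W_2)\lesssim\sigma^3/n$. The same holds for $z_{i+1}$.

Revealing all other paths and decoys does not change these probabilities, by independence. Together with $W_1,W_2$, they determine the multiset of all remaining values on each side. This proves (G2).

**A construction for $s\ge4$.** If $s$ is even, let $R$ be the tree consisting of one port with $k$ leaves. If $s$ is odd, let $R$ consist of a centre joined to $s$ ports, each with $k$ leaves. Let $m$ be the number of leaves, and let $R^-$ be $R$ with one leaf removed. Below, "leaves" always means the children of these ports, or the isolated sites that imitate them.

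Form a forest $\Phi$ from the following independent pieces:

* $\Lambda t$ random copies of $R$;
* $t$ random copies of $R^-$;
* $mt$ isolated leaves with uniform values.

List its leaves in uniformly random order, and let $\mathbf v$ be the list of their values. Take $k$ conditionally independent copies $\Phi^1,\dots,\Phi^k$ given $\mathbf v$, and identify leaves in the same position. Call the resulting pattern $\Psi$. Its second side consists of the leaves, which are all designated ports. Its first side consists of the remaining sites.

We need one estimate for each side.

*First side.* Fix a full copy of $R$ in one forest, and assign $t$ of that forest's isolated leaves to each of its $m$ leaves. For a port $a$ of this copy, let $W_a$ consist of $k$ multisets, each formed by one child of $a$ and its assigned decoys. Lemma 4(c,d) gives
$$p(a\mid W_a)\lesssim\sigma^{2k}/n.\tag{4}$$
The other copies of $R$ and $R^-$ in this forest are independent of the fixed copy and its decoys. Together with all the $W_a$, they determine the multiset of leaf values. Given that multiset, the values in the other forests are independent of the values in this one.

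*Second side.* Write $\mathbf v=(v,V)$, where $v$ is the first entry. Let $A^j$ be the multiset of first-side port values in $\Phi^j$. We claim that
$$p(v\mid A^j,V)\lesssim1/(td)=\sigma^2/n.\tag{5}$$

It is likely that the first leaf of $\Phi^j$ belongs to a full copy of $R$. Removing it then leaves $t+1$ exchangeable copies of $R^-$. Reveal which leaf was removed, and the remaining forest with its values and list positions, but shuffle these $t+1$ copies. Call this information $D$. It determines $(A^j,V)$.

Given $D$, the value $v$ is a uniform neighbour of a uniformly chosen one of the $t+1$ ports with a missing child. Hence
$$p(v\mid D)=\frac{1+X}{(t+1)d},$$
where $X$ counts the decoy ports among these whose values are adjacent to $v$. Since $\mathbb EX=td/n\le2$, Lemma 4(b) proves (5).

The $A^j$ are conditionally independent given $(v,V)$. Put $W=(A^1,\dots,A^k,V)$. Lemma 4(c) gives
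$$p(v\mid W)\lesssim\big(np(v\mid V)\big)^{1-k}\sigma^{2k}/n.\tag{6}$$
By symmetry, the same estimate holds at every position of the list.

**Even $s$.** The pattern $\Psi$ satisfies (G1). Since $2k=s$, estimate (4) and the independence statements following it prove (G2) on the first side. On the second side, (6) and Lemma 4(a) show that $v$ is fresh given $W$. This variable determines both the opposite state and all other values on the second side. So $\Psi$ is a gadget.

**Odd $s\ge5$.** Attach a new pendant site to each leaf of $\Psi$, with value an independent uniform neighbour of the leaf's value. Let $\mathbf u=(u,L)$ be the list of these new values, with first entry $u$. Take $s$ conditionally independent copies of the whole pattern given $\mathbf u$, and identify corresponding pendant sites. These become non-ports on the second side.

Each side now induces a disjoint union of stars $K_{1,s}$ whose leaves are the ports. Property (G1) holds.

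For a first-side star belonging to a full copy of $R$, apply Lemma 9 with no side information. Its hypothesis is (4). The independence statements following (4) remain valid for the new forests, since these were sampled using only $\mathbf u$. This proves (G2) on the first side.

For the second side, $L$ is independent of $(v,W)$ given $V$. Therefore
$$p(v\mid W,L)=p(v\mid W),\qquad p(v\mid V)=p(v\mid V,L)\gtrsim p(v\mid L).$$
Thus (6) implies (3), and Lemma 9 applies to the star centred at $u$. The variable $(W_1,\dots,W_s,L)$ determines the opposite state and all second-side values outside this star. This proves (G2).

A gadget exists in every case, so Lemma 10 completes the proof of Proposition 5. ∎

## 4. Proof of Theorem 1

We adapt the sampling and sunflower idea of [6]. By increasing $C$, we may assume that $n$ is large. Put $\mu=(\log n)^{-A-2}$ and $\beta=(\log n)^{-2}$.

By (R), pass to a $d'$-regular subgraph with $d'=\Omega(d/\log n)$. Keep each vertex independently with probability $\beta^s$. By the Chernoff bound, with probability at least $1/2$ every vertex has at least $\beta^sd'/2$ kept neighbours. Condition on this event.

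Apply (R) to the graph on the kept vertices, and then apply Proposition 5 with $\Lambda=\lceil\mu^{-2}\rceil$. We obtain a random $\mu$-near-regular subgraph $F$, without isolated vertices, of order at most
$$\big(1+nd^{-s/(s-2)}\big)(\log n)^{O_{s,A}(1)}.$$
If some outcome is $s$-regular, we are done. So assume that $|V(F)|\ge1/\mu$ always.

Regard $F$ as the set $V(F)\cup E(F)$. Any subset $S$ of a possible outcome involves at least $|S|/s$ vertices. Hence $\mathbb P(S\subseteq F)\le2\beta^{|S|}$ for every $S$.

The *type* of $F$ consists of its order $m$, its vertices of degree less than $s$, and their degrees. There are at most $(sn)^{\mu m}$ types of order $m$. So some type has probability at least $n^{-1}(sn)^{-\mu m}\ge2n^{-3\mu m}$. After conditioning on that type,
$$\mathbb P(S\subseteq F)\le n^{3\mu m}\beta^{|S|}\quad\text{for all }S.$$

Choose a maximal set $S$ with $\mathbb P(S\subseteq F)\ge(2\beta)^{|S|}$. Then $|S|\le3\mu m\log n$. By maximality, conditionally on $S\subseteq F$, the random set $F\setminus S$ satisfies the hypothesis of (S) with $q=2\beta$ and $\ell=n^2$. Randomly partitioning the ground set into $s$ parts therefore gives outcomes $F_1,\dots,F_s\supseteq S$ for which the sets $F_i\setminus S$ are pairwise disjoint.

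Let $H$ be the graph formed by the edges in $\bigcup_i(F_i\setminus S)$. Deficient vertices, and endpoints of edges in $S$, lie in every $F_i$. They therefore belong to $S$. Consequently, each vertex of $F_i$ outside $S$ has degree exactly $s$ in $H$.

A vertex in $S$ has the same degree in every $F_i$, so its degree in $H$ is a multiple of $s$. Thus $H$ is nonempty, has at most $sm$ vertices, and has all degrees divisible by $s$. The fraction of its degrees different from $s$ is at most $|S|/(m-|S|)\le(\log n)^{-A}$. ∎

## 5. Proof of Theorem 3

By Janzer's results [7, 8], we may assume $s=2k+1\ge5$. By (R), after halving $\varepsilon$, we may assume that $G$ is $d$-regular on $n$ vertices, with $n$ large and $d\ge n^{1-2/s+\varepsilon}$. Put $Q=n^\gamma$ for a sufficiently small constant $\gamma=\gamma(s,\varepsilon)>0$.

### 5.1 Closing a strip with two trees

Let $(\xi_i)_{i\in\mathbb Z}$ be a stationary Markov chain of order at most $k$, with values in $V(G)^r$, where $r$ is fixed. Call it *diffuse* if, with probability $1-O(1/Q)$, the coordinates of $\xi_0$ are distinct and each coordinate $z$ satisfies
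$$p(z\mid\xi_{<0})\le1/Q,\qquad p(z\mid\xi_{>0})\le1/Q.$$

**Lemma 11.** Fix a rooted tree $\mathcal T$ with root at level 1 and all its $N$ leaves at level $m$. Given a diffuse chain, there is an integer $\ell$ with $2(m+k)\le\ell=O_{k,r,\gamma,\mathcal T}(1)$ for which the following holds. There are sequences $(\xi_1^{\alpha\beta},\dots,\xi_\ell^{\alpha\beta})$ of positive probability, one for each ordered pair of leaves $\alpha,\beta$, such that:

1. $\xi_i^{\alpha\beta}=\xi_i^{\alpha'\beta}$ whenever $\alpha,\alpha'$ have the same ancestor at level $i$;
2. $\xi_{\ell+1-i}^{\alpha\beta}=\xi_{\ell+1-i}^{\alpha\beta'}$ whenever $\beta,\beta'$ have the same ancestor at level $i$;
3. there are no other coincidences among the vertices in these sequences.

*Proof.* Let $I$ denote Shannon mutual information, and put $g(j)=I(\xi_{\le0};\xi_{>j})$. This function is nonincreasing, and $g(0)\le kr\log n$. Fix a small $\eta>0$. By repeated doubling and the pigeonhole principle, there is $h\ge m+k$, bounded independently of $n$, with
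$$\Delta:=g(h-m)-g(2h-m)\le\eta\log n.$$
Set $\ell=2h$.

Run the chain forwards along $\mathcal T$ from a common past, branching conditionally independently. Continue it independently beyond each leaf. This gives a *bundle* of $N$ strands $\xi^\alpha$. Write $\Xi_i$ for the $N$-tuple at level $i$. By diffuseness, with probability $1-o(1)$, levels $1,\dots,\ell$ of a bundle have no coincidences other than the prescribed ones.

Next generate $N$ bundles backwards along a second copy of $\mathcal T$, rooted at level $\ell$. Start from a common $\Xi_{>\ell}$. At each node, sample the current level from its conditional law given all later levels, again branching conditionally independently. Each bundle has the original law, and properties 1 and 2 hold. Any two bundles are conditionally independent given their common part $\Xi_{\ge j}$, for some $j>\ell-m$.

Fix two bundles. Let $Z$ be the set of vertices at levels $1,\dots,\ell$ of the second. Let $z$ be a coordinate at level $i<j$ on strand $\alpha$ of the first. Using the first bundle, put
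$$D_z=\begin{cases}\Xi_{<i},&i\le h,\\ \xi^\alpha_{>i},&i>h.\end{cases}$$
With probability $1-o(1)$, we have $p(z\mid D_z)\le1/Q$.

Consider the event $E$ that $z\in Z$ and $p(z\mid D_z)\le1/Q$. If $z$ and $Z$ were conditionally independent given $D_z$, it would have probability at most $Nr\ell/Q$. The standard inequality $D_{\rm KL}(P\|P')\ge P(E)\log(1/P'(E))-1$ therefore gives
$$\mathbb P(z\in Z)\le\frac{I(z;Z\mid D_z)+1}{\log(Q/(Nr\ell))}+o(1).\tag{7}$$

For $i\le h$, data processing gives $I(z;Z\mid D_z)\le I(\Xi_i;\Xi_{>\ell-m}\mid\Xi_{<i})$. The strands are conditionally independent given $\Xi_{\le h}$, so these bounds sum over $1\le i\le h$ to at most
$$N\,I(\xi_1,\dots,\xi_h;\xi_{>\ell-m}\mid\xi_{\le0})=N\Delta.$$

For $i>h$, the other strands depend on strand $\alpha$ only through $\xi^\alpha_{\le m}$. Hence $I(z;Z\mid D_z)\le I(\xi_i;\xi_{\le m}\mid\xi_{>i})$. These bounds sum over $h<i\le\ell$ to $\Delta$.

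Sum (7) over all coordinates, strands, levels and pairs of bundles. The probability of an unwanted coincidence is $O(N^4r\eta/\gamma)+o(1)$. This is less than 1 for small $\eta$. ∎

### 5.2 Flexible bicliques

A nonempty family of homomorphisms $K_{a,b}\to G$ is *flexible* if, in every member, each coordinate has at least $Q$ possible values within the family when the other coordinates are held fixed.

**Lemma 12.** If there is a flexible family for $K_{k,k+1}$, then $G$ has an $s$-regular subgraph of bounded order.

*Proof.* A union of flexible families is flexible. We may therefore assume that the family $\mathcal F$ is invariant under permutations within each side.

Start with a uniform member $(x_{i-k+1},\dots,x_i;\,y_{i-k},\dots,y_i)$. Resample its oldest $y$-coordinate uniformly within $\mathcal F$, calling the result $y_{i+1}$. Then resample its oldest $x$-coordinate, calling the result $x_{i+1}$. Both steps preserve the uniform law. This defines a stationary chain $\xi_i=(x_i,y_i)$ of order $k$ in which
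$$x_i\sim y_j\quad\text{whenever }|i-j|\le k.$$
Each new coordinate is uniform on at least $Q$ values given the past. Each discarded coordinate is uniform on at least $Q$ values given the retained coordinates and the future. So the chain is diffuse.

We will apply Lemma 11 to a suitable tree. Each node $\nu$ carries two vertices $x_\nu,y_\nu$. The edges $x_\nu y_{\nu'}$ and $x_{\nu'}y_\nu$ are available whenever $\nu$ is an ancestor of $\nu'$ at distance at most $k$, including $\nu=\nu'$.

The bipartite $s$-factor polytope is integral. It therefore suffices to assign weights in $[0,1]$ to these pairs of nodes so that every node has total weight $s$. A pair $\nu\nu$ counts once.

Put $a=\lfloor k/2\rfloor$ and $b=k-a$, and build the tree as follows.

* Start with a path $P_0$ of $a$ nodes.
* From its last node, branch into $N_0$ paths $P_1$, each with $a$ nodes. We choose $N_0$ below.
* From the end of each $P_1$, branch into two paths $P_2$, each with $b$ nodes.
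* From the end of each $P_2$, branch into two strands.

Shift the level numbers so that $P_1$ occupies levels $1,\dots,a$ and $P_2$ occupies levels $a+1,\dots,k$. Give weight 1 to every available pair involving a strand node. Strand nodes then have total weight $2k+1=s$. A node at level $j\in[k]$ receives weight $j$ from each strand below it.

*Completing $P_2$.* Its node $q_i$ at level $k+1-i$, for $i\in[b]$, still needs weight $2i-1$. Give weight 1 to each pair $q_iq_{i'}$ with $i+i'>b$. This supplies weight $i$ to $q_i$. Supply the remaining $i-1$ by joining $q_i$, with weight 1, to its ancestors at levels $1,\dots,i-1$. These lie in $P_1$, since $b-1\le a$.

*Completing $P_1$.* Its node at level $j$ has now received $2(2j+b-j)=2(b+j)$. Thus its node $q'_i$ at level $a+1-i$ still needs $2i-1$. Give weight 1 to each pair $q'_iq'_{i'}$ with $i+i'>a$. Join $q'_i$ to each node of $P_0$ with weight $(i-1)/a$. All these pairs are at distance at most $2a-1\le k$.

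*Completing $P_0$.* Each node receives $(a-1)/2$ from each copy of $P_1$. If $a=1$, omit $P_0$ and use a single $P_1$. Otherwise take $N_0=\lfloor2s/(a-1)\rfloor$. Every node of $P_0$ then has the same remaining need $\rho\in[0,a)$. Give weight $\rho/a$ to every pair within $P_0$, including the pairs $\nu\nu$.

The adjacency rule is invariant under reversing time, so the same weights work at both ends of the structure in Lemma 11. That structure has a fractional $s$-factor, and hence an $s$-factor. ∎

### 5.3 The remaining case

The following count is a streamlined form of an argument in [6, Section 4].

**Lemma 13.** If there is no flexible family for $K_{k,k+1}$, then $G$ has an $s$-regular subgraph of bounded order.

*Proof.* Write $N_{a,b}=\hom(K_{a,b},G)$, and write $X\preceq Y$ for $X\le Q^{O_k(1)}Y$. For a family of homomorphisms, a *cell* is a class of members that agree outside one specified coordinate. If no flexible subfamily exists, repeatedly deleting cells of size less than $Q$ empties the family.

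There is no flexible family for $K_{k+1,k+1}$, since its projection to $K_{k,k+1}$ would be flexible. Hence $N_{k+1,k+1}\le(2k+2)QN_{k,k+1}$. By Hölder's inequality, $N_{a,b}$ is log-convex in each index. It follows that
$$N_{j,k+1}\preceq N_{1,k+1}=nd^{k+1}\qquad(1\le j\le k+1),\tag{8}$$
$$N_{k,k}\le N_{k,1}^{1/k}N_{k,k+1}^{1-1/k}\preceq nd^{k+1-1/k}.\tag{9}$$

Call a homomorphism of $K_{k,k+1}$ *fat* if the image of its larger side has at least $Q^2$ common neighbours. Let $N_{\rm fat}$ count these. Deleting small cells from this family gives
$$N_{\rm fat}\le(k+1)QN_{k,k}+kN_{\rm fat}/Q.$$
Thus $N_{\rm fat}\preceq N_{k,k}$.

At most $2N_{2,k+1}/D^{k-1}$ homomorphic 4-cycles have a diagonal of codegree greater than $D$. Also $N_{2,2}\ge d^4$. By (8), we can choose
$$D\preceq(nd^{k-3})^{1/(k-1)}$$
so that at least half of all homomorphic 4-cycles have both diagonal codegrees at most $D$.

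Define a graph $\Gamma$ on the $M=nd$ ordered edges of $G$. Join $(x,y)$ to $(w,z)$ if $xw,yz\in E(G)$ and both pairs $(x,z)$ and $(y,w)$ have codegree at most $D$. Its density $\pi$ satisfies $\pi M^2\ge N_{2,2}/2\ge d^4/2$. Put $Z_j=\hom(K_{k,j},\Gamma)$. Convexity gives
$$Z_k\ge M^{2k}\pi^{k^2},\qquad Z_k\ge Z_1(M\pi^k)^{k-1}\ge n^\varepsilon Z_1.\tag{10}$$

Choose a uniform homomorphism $K_{k,k}\to\Gamma$, with sides $\xi_0=((x_i,y_i))_{i\le k}$ and $\xi_1=((w_j,z_j))_{j\le k}$. We count the outcomes in which $w_1=\dots=w_k=w$.

Every $z_j$ is then a common neighbour of $w,y_1,\dots,y_k$. The outcomes with fewer than $Q^2$ such common neighbours number at most $Z_1Q^{2k}$. In the other outcomes, the $z_j$, the $y_i$ and $w$ form a fat homomorphism, and each $x_i$ has at most $D$ choices. Therefore
$$\mathbb P(w_1=\dots=w_k)\preceq n^{-\varepsilon}+D^kN_{k,k}/Z_k.$$

For $k=2$, the last term is at most $2D^2/(M^2\pi^3)\preceq n^6/d^{10}\le n^{-10\varepsilon}$.

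For $k\ge3$, write $d=n^\theta$. By (9) and (10), the last term is $\preceq n^{f(\theta)}$, where
$$f(\theta)=\frac{k+k(k-3)\theta}{k-1}+1+\Big(k+1-\frac1k\Big)\theta-2k(1+\theta)+2k^2(1-\theta).$$
This linear function has slope less than $-1$, and
$$f(1-2/s)=-\frac{k^2-3k+1}{k(k-1)(2k+1)}<0.$$
In both cases, taking $\gamma$ small gives $\mathbb P(w_1=\dots=w_k)\le Q^{-k}$.

Given $\xi_0$, the entries of $\xi_1$ are independent and identically distributed. The probability just bounded therefore equals $\mathbb E[p(w_1\mid\xi_0)^{k-1}]$. By Markov's inequality, $p(w_1\mid\xi_0)\le1/Q$ with probability at least $1-1/Q$. By symmetry, the same holds for each of the $2k$ vertices of $\xi_1$. These vertices are consequently distinct with probability $1-O(1/Q)$.

The law of $(\xi_0,\xi_1)$ is symmetric, so it defines a reversible stationary Markov chain. We have shown that this chain is diffuse. Each vertex has one prescribed neighbour in its own level and $k$ in each adjacent level.

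Apply Lemma 11 with $\mathcal T$ a root with two children. The four resulting strands close into a cycle of levels. Every vertex has degree $1+2k=s$. ∎

Lemmas 12 and 13 prove Theorem 3.

## 6. What remains open

We do not prove Conjecture 3.1 of [9], which asks for an exactly regular subgraph of the size in Theorem 1. Our subgraph may contain a small proportion of vertices whose degrees are larger multiples of $s$.

Proposition 5 does give exact regularity with a weaker exponent. Let $q\ge s$ be a prime power. Alon, Friedland and Kalai [1] showed that maximum degree at most $2q-1$ and average degree greater than $2q-2$ force a $q$-regular subgraph. Apply Proposition 5 with target degree $2q-1$ inside a regular bipartite subgraph, then their theorem, then König's theorem. For $d\ge(\log n)^C$, this yields an $s$-regular subgraph on at most $(1+nd^{-(2q-1)/(2q-3)})(\log n)^C$ vertices.

For odd $s\ge5$, it also remains open whether the subgraph in Theorem 3 can be a single graph depending only on $s$ and $\varepsilon$.
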